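\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Decomposition of tensor products of modular irreducibles\\
for simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{{\sf SL}}
\newcommand{\GL}{{\sf GL}}
\newcommand{\PGL}{{\sf PGL}}
\newcommand{\FF}{{\mathfrak F}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\ot}{\otimes}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple, simply connected algebraic group in characteristic
$p\ge 2h-2$, where $h$ is the Coxeter number. We show that every
indecomposable summand of a tensor product of two simple $G$-modules is,
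in a unique way, a twisted tensor product of members of a finite family
of modules that are indecomposable over the Frobenius kernel. The
multiplicities are entries of a product of matrices, one for each
$p$-adic digit. This extends the theorem of Doty and Henke from $\SL_2$
to all types, and solves the problem for $\SL_3$ left open by Bowman,
Doty and Martin. The statement implies Donkin's tilting module
conjecture, so some restriction on $p$ is necessary.
\end{abstract}

\section*{Introduction}

Let $G$ be a simple, simply connected algebraic group over an
algebraically closed field $k$ of characteristic $p>0$, and let $L,L'$ be
simple $G$-modules. For $G=\SL_2$, Doty and Henke \cite[Theorem 2.1]{DH}
proved that the indecomposable summands of $L\ot L'$ are twisted tensor
products of $2p-1$ small tilting modules. Bowman, Doty and Martin
\cite{BDM1} raised the problem for general $G$ and obtained a theorem of
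the same kind for $\SL_3$ with $p=2,3$. For $\SL_3$ with $p\ge5$ they
treated restricted highest weights in \cite{BDM2}. They pointed out there
that the twisted products obtained from the restricted case can split
further, and left the unrestricted problem open. For general $G$, Gruber
has reduced the question of complete reducibility to the restricted case
\cite{G1}, and has proved a tensor product theorem for one distinguished
summand, assuming an indecomposability hypothesis \cite[Theorem C]{G2}.

We prove a twisted tensor product theorem for all the summands, for every
$G$, whenever $p\ge2h-2$ (Theorem \ref{thm:main}). The decomposition
proceeds like addition in base $p$. At each digit one decomposes the
product of two restricted simple modules and a third simple module, the
\emph{carry}, which lies in a fixed finite set. Each summand leaves one
tensor factor behind and passes a new carry to the next digit. For
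$\SL_2$ the bound admits every prime, the carry is always trivial, and we
recover the decomposition of \cite{DH}.

Our general results are in Section \ref{sec:summands}. They include a
version for more than two factors, criteria for a summand to be simple or
tilting, and a criterion for $L\ot L'$ to be indecomposable. All of them
rest on a factorization theorem which is proved in Section
\ref{sec:proof}. In Section \ref{sec:SL3} we make everything explicit for
$\SL_3$, and Section \ref{sec:examples} has examples. The reader may
find it helpful to look at these first.

One would like to have the theorem for all $p$, but it is then false. We
show in Theorem \ref{thm:TMC} that its conclusion implies Donkin's
tilting module conjecture, which fails at some prime in every type other
than $A_n$ and $B_2$ \cite{BNPS1,BNPS2}. The best general bound known for
that conjecture is $p\ge2h-4$ \cite{BNPS3,BNPS4}. Apart from $\SL_3$ with
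$p=2$, our bound differs from this one only at $p=2h-3$, a value which is
never prime in the exceptional types. We have not been able to treat that
value, and we do not claim that $2h-2$ is optimal.

The main tools are a weight estimate and an equivariant form of the
Wedderburn--Malcev theorem, applied to endomorphism algebras over the
Frobenius kernel. Invariant Wedderburn factors go back to Mostow
\cite{Mostow} and Taft \cite{Taft}, for linearly reductive groups. Sobaje
\cite{Sobaje} has studied the passage from decompositions over the
Frobenius kernel to decompositions over $G$ as a fixed point problem on
an affine space, and our argument is of that kind. Carries of tilting
modules already appear in Donkin's tensor product formula \cite{D2} and,
for $\SL_2$, in work of Craven \cite{Craven}.

\section{Preliminaries}\label{sec:prelim}

Modules are rational and finite-dimensional, and unexplained notation is
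that of \cite{Jantzen}. We fix a maximal torus $T$, with root system
$\Phi$, Weyl group $W$, dominant weights $X^+$ and restricted weights
$X_1$. For $\lambda\in X^+$ we have the simple module $L(\lambda)$, the
Weyl module $\Delta(\lambda)$ and the indecomposable tilting module
$T(\lambda)$. We put $\St=L((p-1)\rho)$. The $p$-adic expansion of
$\lambda$ is written $\lambda=\sum_i\lambda_ip^i$ with
$\lambda_i\in X_1$.

Let $F:G\to G$ be the Frobenius morphism and $G_1$ its kernel. We write
$M^F$ for the twist of $M$ by $F$. A $G$-module $M$ on which $G_1$ acts
trivially is the twist of a unique $G$-module, denoted $M^{F^{-1}}$. This
applies to $\Hom_{G_1}(M,N)$ for any $G$-modules $M,N$.

Let $\alpha_0$ be the highest short root, so that
$\langle\rho,\alpha_0^\vee\rangle=h-1$. For a weight $\xi$ put
$|\xi|=\max_{w\in W}\langle w\xi,\alpha_0^\vee\rangle$. This is
subadditive, $|{-\xi}|=|\xi|$, and
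$|\lambda|=\langle\lambda,\alpha_0^\vee\rangle$ for dominant $\lambda$.
In particular $|\lambda|\le(p-1)(h-1)$ for $\lambda\in X_1$. For a module
$M\ne0$ let $|M|$ be the largest value of $|\xi|$ on the weights of $M$.
Since these weights are permuted by $W$, we have
\[
|L(\lambda)|=|\lambda|,\qquad |M^*|=|M|,\qquad |M\ot N|=|M|+|N|,\qquad
|M^F|=p|M|.
\]
Upper bounds on $|M|$ are understood to hold when $M=0$. Throughout the
paper we set
\[
b=p-h+1,
\]
and whenever $b$ is used we assume that $p\ge h$.

The first lemma is a standard consequence of linkage.

\begin{lem}\label{lem:vanish}
If $|M|<2b$ then $H^1(G,M)=0$. If $|M|<b$ then $M$ is semisimple.
\end{lem}

\begin{proof}
Suppose $H^1(G,L(\nu))\ne0$. Then $\nu\neq0$, and by the linkage
principle \cite[II.6.17]{Jantzen} we have $\nu+\rho=w\rho+p\beta$ with
$w\in W$ and $\beta\in\Z\Phi$. Here $\beta\ne0$, as $\nu$ is dominant and
non-zero. Every non-zero dominant element of $\Z\Phi$ is $\ge\alpha_0$,
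so $|\beta|\ge2$. Thus $2p\le|\nu|+2(h-1)$, that is, $|\nu|\ge2b$. This
proves the first statement. The second follows because
$\Ext^1_G(L,L')=H^1(G,L^*\ot L')$.
\end{proof}

The point of the next estimate is that it does not involve $\lambda$.
The device of adding an inequality to its dual is familiar from bounds on
$\Ext^1_{G_1}$; see \cite[\S4]{BNPS3}.

\begin{lem}\label{lem:bound}
Let $\lambda,\sigma\in X_1$ and let $U$ be a $G$-module. Then
\[
|\Hom_{G_1}(L(\sigma),L(\lambda)\ot U)|\le|U|
\qquad\text{and}\qquad
|\End_{G_1}(L(\lambda)\ot U)|\le2|U|.
\]
\end{lem}

\begin{proof}
Let $H=\Hom_{G_1}(L(\sigma),L(\lambda)\ot U)$, and assume $H\ne0$. As
$L(\sigma)$ is simple over $G_1$, evaluation embeds the $G$-module
$L(\sigma)\ot H$ in $L(\lambda)\ot U$. Hence
$|\sigma|+|H|\le|\lambda|+|U|$. We also have
$H\cong\Hom_{G_1}(L(\lambda)^*,L(\sigma)^*\ot U)$, and the same argument
gives $|\lambda|+|H|\le|\sigma|+|U|$. Adding, we get the first bound. For
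the second, apply the first to
$\Hom_{G_1}(L(\lambda),L(\lambda)\ot U\ot U^*)$.
\end{proof}

Extending the terminology of \cite{DH}, we call a $G$-module $I$
\emph{fundamental} if it is indecomposable over $G_1$ and
$|\End_{G_1}(I)|<2pb$. Restricted simple modules are fundamental. For a
sequence $\bI=(I_0,\dots,I_m)$ of $G$-modules we write
\[
J(\bI)=I_0\ot I_1^{F}\ot\cdots\ot I_m^{F^m}.
\]
Part (a) of the following lemma is due to Donkin \cite[\S2]{D1}.

\begin{lem}\label{lem:twisted}
Let $I,I',N,N'$ be non-zero $G$-modules, with $I$ and $I'$ indecomposable
over $G_1$.
\begin{itemize}
\item[(a)] If $N$ is indecomposable then so is $I\ot N^F$.
\item[(b)] If $I$ is fundamental and $I\ot N^F\cong I'\ot N'^F$, then
$I\cong I'$ and $N\cong N'$ as $G$-modules.
\end{itemize}
Consequently, if the $I_i$ are fundamental then $J(\bI)$ is
indecomposable and determines each $I_i$ up to isomorphism.
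\end{lem}

\begin{proof}
The algebra $D=\End_{G_1}(I)$ is local, its radical $R$ is $G$-stable,
and $D/R=k$.

(a) We have $\End_G(I\ot N^F)=(D\ot\End_k(N)^F)^G$. Reduction modulo $R$
maps this algebra onto $\End_G(N)$ with nilpotent kernel, so it is local.

(b) By the Krull--Schmidt theorem $I\cong I'$ over $G_1$. So
$H=\Hom_{G_1}(I,I')$ is a free right $D$-module of rank one. The
non-isomorphisms in $H$ form the $G$-submodule $HR$. It has codimension
one, so $H/HR$ is the trivial module. Choose a $T$-fixed
$\varphi\in H\setminus HR$. Then $d\mapsto\varphi d$ is an isomorphism of
$T$-modules $D\to H$, whence $|H|<2pb$. By Lemma \ref{lem:vanish} we get
$H^1(G,(HR)^{F^{-1}})=0$. Therefore $H\setminus HR$ contains a $G$-fixed
element, and this is an isomorphism of $G$-modules $I\to I'$. Finally,
the functor $M\mapsto\Hom_{G_1}(I,M)/\Hom_{G_1}(I,M)R$ sends $I\ot N^F$
to $N^F$. Thus $N\cong N'$.

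The last statement follows by induction on $m$.
\end{proof}

We end with two lemmas, valid for all $p$, which show that certain
modules have no twisted tensor factor. Both use the following remark, in
which $\alpha$ is a simple root.
\begin{equation}\label{eq:string}
\begin{minipage}{0.82\textwidth}
If all weights of a $G$-module are $\le\kappa$ and $\kappa-j\alpha$ is
one of them, then $j\le\langle\kappa,\alpha^\vee\rangle$.
\end{minipage}
\end{equation}
To see this, apply the reflection $s_\alpha$ to $\kappa-j\alpha$. We
write $G_\alpha\cong\SL_2$ for the subgroup generated by the root
subgroups of $\pm\alpha$. For $\lambda,\mu\in X^+$ let $C(\lambda,\mu)$
be the indecomposable summand of $L(\lambda)\ot L(\mu)$ which has the
weight $\lambda+\mu$.

\begin{lem}\label{lem:top}
If $\lambda,\mu\in X_1$ and $C(\lambda,\mu)\cong I\ot N^F$ for
$G$-modules $I,N$, then $N\cong k$.
\end{lem}

\begin{proof}
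Write $\lambda+\mu=\kappa+p\nu$, where $\kappa$ and $\nu$ are weights of
$I$ and $N$. Both have multiplicity one, and all weights of $I$ are
$\le\kappa$. The module $N$ is indecomposable, so its weights are
congruent modulo $\Z\Phi$, and hence they are all $\le\nu$. In particular
$\kappa$ and $\nu$ are dominant. If $\nu=0$ then $0$ is the only weight
of $N$, and $N\cong k$.

Otherwise choose a simple root $\alpha$ with
$\langle\nu,\alpha^\vee\rangle>0$. Then
$u=\langle\lambda+\mu,\alpha^\vee\rangle$ satisfies $p\le u\le2p-2$.
Consider the sum of the weight spaces of $L(\lambda)\ot L(\mu)$ for the
weights $\lambda+\mu-j\alpha$, $j\ge0$. By \cite[II.2.11]{Jantzen} this
is a tensor product of two restricted simple $G_\alpha$-modules, so it is
tilting. The part lying in $C(\lambda,\mu)$ is a direct summand with
highest weight $u$, and so it has all the weights $u-2j$, $0\le j\le u$.
Thus $\lambda+\mu-(p-1)\alpha=\xi+p\eta$ for some weights $\xi$ of $I$
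and $\eta$ of $N$. The equation $(\kappa-\xi)+p(\nu-\eta)=(p-1)\alpha$
forces $\eta=\nu$ and $\xi=\kappa-(p-1)\alpha$. By \eqref{eq:string} we
get $\langle\kappa,\alpha^\vee\rangle\ge p-1$. Hence $u\ge2p-1$, a
contradiction.
\end{proof}

\begin{lem}\label{lem:cone}
If $T(\kappa)\cong I\ot N^F$ for $G$-modules $I,N$, and $N$ has a
non-zero weight, then $\kappa\in(p-1)\rho+X^+$.
\end{lem}

\begin{proof}
Fix a simple root $\alpha$ and a root vector $e$ for $\alpha$ in the Lie
algebra of $G$. For a $G_\alpha$-module $M$ put $K(M)=(\ker e)/e^{p-1}M$,
graded by the weights of $G_\alpha$. The restriction of $T(\kappa)$ to
$G_\alpha$ is tilting \cite[II.4.24]{Jantzen}. An indecomposable tilting
$G_\alpha$-module of highest weight $u\ge p-1$ is projective over the
Frobenius kernel \cite[II.E.8]{Jantzen}, so $K$ vanishes on it. For
$u\le p-2$ the module is simple and $K$ gives its highest weight space.
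Hence the weights of $K(T(\kappa))$ lie between $0$ and $p-2$.

On the other hand $e$ kills $N^F$, so $K(T(\kappa))\cong K(I)\ot N^F$. As
$\Phi$ is irreducible, $N$ has $G_\alpha$-weights $\pm n$ for some $n>0$.
If $K(I)$ were non-zero, then $K(T(\kappa))$ would have two weights
differing by $2pn$. So $K(T(\kappa))=0$. A highest weight vector of
$T(\kappa)$ therefore lies in $e^{p-1}T(\kappa)$, and
$\kappa-(p-1)\alpha$ is a weight. Now \eqref{eq:string} gives
$\langle\kappa,\alpha^\vee\rangle\ge p-1$.
\end{proof}

For the weights in $(p-1)\rho+X^+$ we have Donkin's formula
\cite[Proposition 2.1]{D2}, \cite[II.E.9]{Jantzen}. If $p\ge2h-2$,
$\sigma\in X_1$ and $\nu\in X^+$, then $T((p-1)\rho+\sigma)$ is
indecomposable over $G_1$ and
\begin{equation}\label{eq:donkin}
T((p-1)\rho+\sigma+p\nu)\cong T((p-1)\rho+\sigma)\ot T(\nu)^F .
\end{equation}
This formula is not needed for the proof of Theorem \ref{thm:main}.

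\section{The indecomposable summands of $L\ot L'$}\label{sec:summands}

The set of carries is
\[
\Gamma=\{\gamma\in X^+ : |\gamma|\le h-2\}.
\]
It is finite and does not depend on $p$. For $p\ge h$ it is contained in
$X_1$.

\begin{thm}\label{thm:main}
Let $p\ge2h-2$. There is a finite set $\FF$ of pairwise non-isomorphic
fundamental modules with the following properties.
\begin{itemize}
\item[(a)] For $\lambda,\mu\in X_1$ and $\gamma\in\Gamma$ we have
\[
L(\lambda)\ot L(\mu)\ot L(\gamma)\cong
\bigoplus_{I\in\FF}\ \bigoplus_{\gamma'\in\Gamma}
\bigl(I\ot L(\gamma')^F\bigr)^{\oplus a_{\gamma\gamma'}(\lambda,\mu;I)}
\]
for uniquely determined integers $a_{\gamma\gamma'}(\lambda,\mu;I)\ge0$.
Let $A(\lambda,\mu;I)$ be the $\Gamma\times\Gamma$ matrix with these
entries.
\item[(b)] Let $\lambda,\mu\in X^+$ be arbitrary, and choose $m$ with
$\lambda_i=\mu_i=0$ for all $i\ge m$. Then
\[
L(\lambda)\ot L(\mu)\cong\bigoplus_{\bI\in\FF^{m+1}}
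\bigl(I_0\ot I_1^F\ot\cdots\ot I_m^{F^m}\bigr)^{\oplus n(\bI)},
\]
where $n(\bI)$ is the $(0,0)$ entry of the matrix
\[
A(\lambda_0,\mu_0;I_0)\,A(\lambda_1,\mu_1;I_1)\cdots
A(\lambda_m,\mu_m;I_m).
\]
The modules $J(\bI)$, for $\bI\in\FF^{m+1}$, are indecomposable and
pairwise non-isomorphic.
\end{itemize}
\end{thm}

From now on $\FF$ denotes the smallest such set. We deduce the theorem
from the following factorization result, whose proof occupies Section
\ref{sec:proof}.

\begin{thm}\label{thm:factor}
Let $p\ge h$ and $\lambda\in X_1$, and let $U$ be a $G$-module with
$|U|<pb$. Then $L(\lambda)\ot U$ is a direct sum of modules
$I\ot L(\gamma)^F$, where $I$ is fundamental and $p|\gamma|\le|U|$.
\end{thm}

Taking $\lambda=0$, we see in particular that every indecomposable
$G$-module $M$ with $|M|<pb$ has the form $I\ot L(\gamma)^F$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Put $U=L(\mu)\ot L(\gamma)$. Then
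\[
|U|\le(p-1)(h-1)+(h-2)=p(h-1)-1 .
\]
The hypothesis $p\ge2h-2$ says exactly that $h-1\le b$. So Theorem
\ref{thm:factor} applies, and writes $L(\lambda)\ot U$ as a direct sum of
modules $I\ot L(\gamma')^F$ with $I$ fundamental and $|\gamma'|<h-1$.
Thus $\gamma'\in\Gamma$. There are finitely many triples
$(\lambda,\mu,\gamma)$, so finitely many $I$ occur. The multiplicities
are unique by Lemma \ref{lem:twisted} and the Krull--Schmidt theorem.

(b) We show by induction on $m$ that, for every $\gamma\in\Gamma$, the
module $L(\lambda)\ot L(\mu)\ot L(\gamma)$ is the direct sum of the
$J(\bI)$, with multiplicities given by the $(\gamma,0)$ entry of the
stated product. If $m=0$ the module is $L(\gamma)$. This is fundamental,
so its decomposition in (a) has the single term $I=L(\gamma)$,
$\gamma'=0$, as required. If $m>0$, write $\lambda=\lambda_0+p\lambda'$
and $\mu=\mu_0+p\mu'$. By Steinberg's tensor product theorem and (a),
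\begin{align*}
L(\lambda)\ot L(\mu)\ot L(\gamma)
&\cong L(\lambda_0)\ot L(\mu_0)\ot L(\gamma)\ot
 \bigl(L(\lambda')\ot L(\mu')\bigr)^F\\
&\cong\bigoplus_{I_0,\,\gamma'}
\Bigl(I_0\ot\bigl(L(\lambda')\ot L(\mu')\ot L(\gamma')\bigr)^F
\Bigr)^{\oplus a_{\gamma\gamma'}(\lambda_0,\mu_0;I_0)}.
\end{align*}
Now apply the induction hypothesis to
$L(\lambda')\ot L(\mu')\ot L(\gamma')$. The last sentence of (b) is
contained in Lemma \ref{lem:twisted}.
\end{proof}

For $\SL_2$ we have $\Gamma=\{0\}$, and by \cite[Lemma 1.3]{DH} the set
$\FF$ consists of the $T(u)$ with $0\le u\le2p-2$. The matrices are then
$1\times1$ with entries $0$ or $1$, and (b) is the formula of
\cite[Theorem 2.1]{DH}.

The same argument allows more factors. It also applies to all $p\ge h$
when the digits are not too large.

\begin{thm}\label{thm:many}
Let $p\ge h$ and $\lambda^1,\dots,\lambda^n\in X^+$. Suppose that for
every $i$ the $i$th digits satisfy
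\[
\sum_{j=1}^n|\lambda^j_i|-\max_j|\lambda^j_i|\le(p-1)b .
\]
Then each indecomposable summand of
$L(\lambda^1)\ot\cdots\ot L(\lambda^n)$ has the form $J(\bI)$, where the
$I_i$ belong to a finite set of fundamental modules depending only on $G$
and $p$. The hypothesis holds for all $\lambda^1,\dots,\lambda^n$ if
$p\ge n(h-1)$.
\end{thm}

\begin{proof}
Replace $\Gamma$ by $\{\gamma\in X^+:|\gamma|<b\}$, which is contained in
$X_1$. At the $i$th digit set aside a factor $L(\lambda^j_i)$ with
$|\lambda^j_i|$ maximal, and let $U$ be the product of the other $n-1$
factors and the carry $L(\gamma)$. Then $|U|\le(p-1)b+b-1<pb$. So Theorem
\ref{thm:factor} applies, and the new carries satisfy $|\gamma'|<b$. At
most $(p-1)b+1$ of the $\lambda^j_i$ are non-zero for each $i$, so only
finitely many products need to be decomposed. The induction is as before.
Finally, the left side of the inequality is at most $(n-1)(p-1)(h-1)$,
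and $(n-1)(h-1)\le b$ when $p\ge n(h-1)$.
\end{proof}

Properties of a summand can be read from its factors. The next result
extends \cite[Theorem 2.2]{DH} and the statements on socles and duality
in \cite[Theorem 2.1]{DH}. For part (d) compare \cite[Lemma 1.1]{BDM1}.

\begin{thm}\label{thm:criteria}
Let $p\ge2h-2$, and let $\bI=(I_0,\dots,I_m)$ be a sequence of
fundamental modules, with $I_m\not\cong k$ if $m>0$.
\begin{itemize}
\item[(a)] $J(\bI)$ is simple if and only if every $I_i$ is simple.
\item[(b)] $J(\bI)$ is tilting if and only if $I_m$ is tilting and, for
each $i<m$, we have $I_i\cong T((p-1)\rho+\sigma_i)$ with
$\sigma_i\in X_1$.
\item[(c)] $J(\bI)$ is contravariantly self-dual if and only if every
$I_i$ is.
\item[(d)] If each $I_i$ has simple $G_1$-socle $L(\sigma_i)$, where
$\sigma_i\in X_1$, then $J(\bI)$ has simple socle
$L(\sum_i\sigma_ip^i)$.
\end{itemize}
\end{thm}

\begin{proof}
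(a) A simple $G$-module which is indecomposable over $G_1$ has restricted
highest weight. So if all $I_i$ are simple then so is $J(\bI)$, by
Steinberg's theorem. The converse is clear.

(b) The condition is sufficient by \eqref{eq:donkin}. Conversely, let
$J(\bI)\cong T(\kappa)$ with $m>0$, and put $N=J(I_1,\dots,I_m)$. Since
$I_m$ is indecomposable and non-trivial it has a non-zero weight, and
hence so does $N$. By Lemma \ref{lem:cone} we can write
$\kappa=(p-1)\rho+\sigma_0+p\nu$ with $\sigma_0\in X_1$ and $\nu\in X^+$.
Comparing $I_0\ot N^F$ with \eqref{eq:donkin} by means of Lemma
\ref{lem:twisted}(b), we get $I_0\cong T((p-1)\rho+\sigma_0)$ and
$N\cong T(\nu)$. Induction on $m$ finishes the proof.

(c) Contravariant duality commutes with tensor products and with $F$, and
preserves indecomposability over $G_1$. Apply Lemma \ref{lem:twisted}(b)
repeatedly.

(d) The $G_1$-socle of $I_0\ot N^F$ is $L(\sigma_0)\ot N^F$, and it
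contains the $G$-socle. Its $G$-submodules are the $L(\sigma_0)\ot N_1^F$
with $N_1$ a submodule of $N$. Now use induction on $m$.
\end{proof}

The summand of highest weight involves no carries. Gruber \cite{G2}
observed that it is a direct summand of the twisted product below. The
second statement extends \cite[Theorem 2.3]{DH}.

\begin{thm}\label{thm:indecomposable}
Let $p\ge2h-2$ and $\lambda,\mu\in X^+$. Then
\[
C(\lambda,\mu)\cong\bigotimes_iC(\lambda_i,\mu_i)^{F^i}.
\]
Moreover, $L(\lambda)\ot L(\mu)$ is indecomposable if and only if
$L(\lambda_i)\ot L(\mu_i)$ is indecomposable for every $i$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}(a) we have
$C(\lambda_i,\mu_i)\cong I\ot L(\gamma')^F$ with $I\in\FF$, and
$\gamma'=0$ by Lemma \ref{lem:top}. So the displayed product is
indecomposable, by Lemma \ref{lem:twisted}. It has the weight
$\lambda+\mu$, and it is a summand of
\[
L(\lambda)\ot L(\mu)\cong
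\bigotimes_i\bigl(L(\lambda_i)\ot L(\mu_i)\bigr)^{F^i}.
\]
Both statements follow.
\end{proof}

We turn to the restriction on $p$. Donkin's tilting module conjecture for
$G$ is equivalent to the assertion that $T((p-1)\rho+\sigma)$ is
indecomposable over $G_1$ for all $\sigma\in X_1$; see \cite{BNPS4}.

\begin{thm}\label{thm:TMC}
Let $p$ be arbitrary. Suppose that every indecomposable summand of a
tensor product of two simple $G$-modules is a twisted tensor product of
$G$-modules which are indecomposable over $G_1$. Then the tilting module
conjecture holds for $G$. In particular the supposition is false in the
following cases:
\begin{itemize}
\item[(a)] $p=2$, in types $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, $E_6$,
$E_7$, $E_8$, $F_4$ and $G_2$;
\item[(b)] $p=3$, in types $C_n$ $(n\ge3)$ and $F_4$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\sigma\in X_1$. By a theorem of Pillen \cite{Pillen}, valid for all
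$p$, the module $T((p-1)\rho+\sigma)$ is a direct summand of
$\St\ot L(\sigma)$; see also \cite[\S2]{BNPS2}. So it is
$C((p-1)\rho,\sigma)$. By hypothesis it has the form $I\ot N^F$ with $I$
indecomposable over $G_1$, and $N\cong k$ by Lemma \ref{lem:top}. This
proves the conjecture for $G$. In the listed cases the conjecture is
false, by \cite{BNPS1} and \cite[\S1.2]{BNPS2}.
\end{proof}

We do not know whether a finite family exists for every $p$ if its
members are allowed to decompose over $G_1$.

\section{Proof of Theorem \ref{thm:factor}}\label{sec:proof}

We shall decompose $M=L(\lambda)\ot U$ by finding a $G$-stable complement
to the radical of $\End_{G_1}(M)$. In the first two lemmas, $G$ acts
rationally by algebra automorphisms on a finite-dimensional $k$-algebra.
Subalgebras contain the identity.

\begin{lem}\label{lem:wedderburn}
Let $G$ act on the algebra $A$, with radical $R$. Suppose that
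$H^1(G,L)=0$ for every composition factor $L$ of the $G$-module $R$. Then
$A=S\oplus R$ for some $G$-stable subalgebra $S$.
\end{lem}

\begin{proof}
We use induction on $\dim A$. Suppose that $R^2\ne0$. The result for
$A/R^2$ gives a $G$-stable subalgebra $A'$ with $A'+R=A$ and
$A'\cap R=R^2$. This is a proper subalgebra, with radical $R^2$. So
$A'=S\oplus R^2$ with $S$ a $G$-stable subalgebra, and then
$A=S\oplus R$.

Now suppose that $R^2=0$, so that $R$ is a bimodule for $\bar A=A/R$. Let
$\Sigma\subset\Hom_k(\bar A,A)$ be the set of algebra homomorphisms which
split the projection $A\to\bar A$. It is stable under $G$, and by
Wedderburn's theorem it contains some element $s$. Since $R^2=0$ we have
$\Sigma=s+D$, where $D$ is the space of derivations $\bar A\to R$. As
$\bar A$ is a product of matrix algebras, all these derivations are
inner. So the map sending $x\in R$ to the derivation $a\mapsto ax-xa$ is
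a surjection of $G$-modules $R\to D$, and hence $H^1(G,D)=0$. The span
$ks\oplus D$ of $\Sigma$ is a $G$-module extension of $k$ by $D$, which
must therefore split. Thus $\Sigma$ contains a $G$-fixed element. Its
image is the required subalgebra.
\end{proof}

\begin{lem}\label{lem:matrix}
Let $G$ act on a full matrix algebra $S$. Then there is a $G$-module $V$
and a $G$-equivariant isomorphism of algebras $S\cong\End_k(V)$.
\end{lem}

\begin{proof}
Write $S=\End_k(V)$ for a vector space $V$. The action is a homomorphism
$G\to\PGL(V)$. Pulling back $\GL(V)\to\PGL(V)$, we obtain a connected
reductive group which is a central extension of $G$ by the multiplicative
group. Its derived group maps onto $G$ by a central isogeny. This is an
isomorphism because $G$ is simply connected. So the homomorphism lifts to
$\GL(V)$.
\end{proof}

\begin{lem}\label{lem:split}
Let $M$ be a $G$-module with $|\End_{G_1}(M)|<2pb$. Then
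$M\cong\bigoplus_jI_j\ot V_j^F$ for some fundamental modules $I_j$ and
non-zero $G$-modules $V_j$.
\end{lem}

\begin{proof}
Let $A=\End_{G_1}(M)$, with radical $R$. The group $G$ acts by algebra
automorphisms on $A^{F^{-1}}$, and $|A^{F^{-1}}|<2b$. By Lemmas
\ref{lem:vanish} and \ref{lem:wedderburn} we have $A=S\oplus R$ with $S$
a $G$-stable semisimple subalgebra. Write $S=\prod_jS_j$ as a product of
matrix algebras, and let $e_j$ be the identity of $S_j$. The connected
group $G$ permutes the $e_j$, so it fixes each of them. Thus
$M=\bigoplus_je_jM$ as a $G$-module.

By Lemma \ref{lem:matrix}, applied to $S_j^{F^{-1}}$, there is a
$G$-module $V_j$ with $S_j\cong\End_k(V_j^F)$ equivariantly. Both $V_j^F$
and $e_jM$ are now $S_j$-modules on which $G$ acts compatibly. Hence
\[
I_j=\Hom_{S_j}(V_j^F,e_jM)
\]
is a $G$-submodule of $\Hom_k(V_j^F,e_jM)$. The evaluation map
$I_j\ot V_j^F\to e_jM$ is a homomorphism of $G$-modules, and it is
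bijective because $S_j$ is a matrix algebra.

Under this isomorphism $G_1$ acts on the first factor only, and $S_j$ on
the second only. So for a primitive idempotent $f$ of $S_j$ we have
$fM\cong I_j$ over $G_1$. Since $S\cong A/R$, the idempotent $f$ is
primitive in $A$. Therefore $I_j$ is indecomposable over $G_1$. Finally,
$\End_{G_1}(I_j)\ot\End_k(V_j)^F\cong e_jAe_j$, which gives
$|\End_{G_1}(I_j)|\le|A|<2pb$.
\end{proof}

We can now prove Theorem \ref{thm:factor}. Let $M=L(\lambda)\ot U$. By
Lemma \ref{lem:bound} we have $|\End_{G_1}(M)|\le2|U|<2pb$, so Lemma
\ref{lem:split} gives $M\cong\bigoplus_jI_j\ot V_j^F$. For each $j$
choose $\sigma\in X_1$ with $\Hom_{G_1}(L(\sigma),I_j)\ne0$. Then
\[
\Hom_{G_1}(L(\sigma),I_j)\ot V_j^F
\]
is a direct summand of $\Hom_{G_1}(L(\sigma),M)$. Using Lemma
\ref{lem:bound} again, we get $p|V_j|\le|U|<pb$. So $V_j$ is semisimple
by Lemma \ref{lem:vanish}, and its simple summands $L(\gamma)$ satisfy
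$p|\gamma|\le|U|$. This completes the proof. \qed

\section{The case $G=\SL_3$}\label{sec:SL3}

In this section $G=\SL_3$ and $p\ge5$. We write $(r,s)$ for the weight
$r\omega_1+s\omega_2$, so that $|(r,s)|=r+s$ when it is dominant. Here
$\Gamma=\{0,\omega_1,\omega_2\}$. The non-trivial carries are the natural
module $E=L(1,0)$ and its dual. The weights in the upper restricted
alcove form the set
\[
C_2=\{(r,s)\in X^+ : r,s\le p-2,\ r+s\ge p-1\}.
\]
For $\lambda\in X_1\setminus C_2$ the module $L(\lambda)$ is tilting.

We need the following result from \cite[Theorem A and \S3.2]{BDM2}. Each
indecomposable summand of a tensor product of two \emph{restricted}
simple modules is either tilting, or $L(\nu)$ with $\nu\in C_2$, or one
of a family of modules $M(\nu)$ indexed by $\nu\in C_2$. The module
$M(\nu)$ is contravariantly self-dual, with socle and head $L(\nu)$ and a
semisimple heart of length three. An algorithm for the multiplicities is
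given in the same paper.

\begin{lem}\label{lem:translate}
For $\lambda\in C_2$ and $\gamma\in\Gamma$ we have
$L(\lambda)\ot L(\gamma)\cong\bigoplus_\xi L(\lambda+\xi)$, where $\xi$
runs over the weights of $L(\gamma)$ with $|\lambda+\xi|\ge p-1$. All
these summands are restricted.
\end{lem}

\begin{proof}
Assume $\gamma\ne0$. The three weights $\lambda+\xi$ are restricted and
lie in the closure of the alcove of $\lambda$, so they are in distinct
linkage classes. Since $L(\lambda)\ot L(\gamma)$ is a quotient of
$\Delta(\lambda)\ot L(\gamma)$, no other linkage class occurs in it. Its
component in the class of $\lambda+\xi$ is a translate of $L(\lambda)$.
By \cite[II.7.15]{Jantzen} this is $L(\lambda+\xi)$ if $\lambda+\xi$ lies
in the upper closure of the alcove, and zero otherwise. The condition is
that $|\lambda+\xi|\ge p-1$.
\end{proof}

\begin{thm}\label{thm:SL3}
Let $G=\SL_3$ and $p\ge5$. Every member of $\FF$ is one of the following:
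\begin{itemize}
\item[(a)] $L(\nu)$ or $M(\nu)$, with $\nu\in C_2$;
\item[(b)] $T((p-1)\rho+\sigma)$, with $\sigma\in X_1$;
\item[(c)] $T(r,s)$ or $T(s,r)$, with $s\le p-2$ and $2r+s\le6p-4$.
\end{itemize}
The only indecomposable summands in Theorem \ref{thm:main}(a) with
$\gamma'\ne0$ are those of the form
\[
T((p-1)\rho+\sigma+p\gamma')\cong T((p-1)\rho+\sigma)\ot L(\gamma')^F,
\qquad\sigma\in X_1 .
\]
Every indecomposable summand of a tensor product of two arbitrary simple
modules is a twisted tensor product of the modules in (a)--(c), and is
contravariantly self-dual.
\end{thm}

\begin{proof}
Let $Y$ be an indecomposable summand of
$L(\lambda)\ot L(\mu)\ot L(\gamma)$, where $\lambda,\mu\in X_1$ and
$\gamma\in\Gamma$. Write $Y\cong I\ot L(\gamma')^F$ as in Theorem
\ref{thm:main}(a). If $\lambda$ or $\mu$ is in $C_2$, then by Lemma
\ref{lem:translate} the triple product is a direct sum of products of two
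restricted simple modules. Otherwise all three factors are tilting. In
either case $Y$ is tilting or is one of the modules in (a).

Suppose that $Y$ is as in (a). By Lemma \ref{lem:bound} we have
$|\Hom_{G_1}(L(\sigma),Y)|<2p$ for all $\sigma\in X_1$. So by Lemma
\ref{lem:vanish} the $G_1$-socle of $Y$ is semisimple as a $G$-module,
and therefore equals the $G$-socle $L(\nu)$. Thus $Y$ is indecomposable
over $G_1$, and $\gamma'=0$.

Now let $Y=T(\kappa)$. If $\kappa\in(p-1)\rho+X^+$, then comparison with
\eqref{eq:donkin}, using Lemma \ref{lem:twisted}(b), shows that
$\kappa=(p-1)\rho+\sigma+p\gamma'$ and $I\cong T((p-1)\rho+\sigma)$ with
$\sigma\in X_1$. If not, then $\gamma'=0$ by Lemma \ref{lem:cone}. By
symmetry we may assume that $\kappa=(r,s)$ with $s\le p-2$. The linear
form $2r+s$ is non-negative on the simple roots, and
$\kappa\le\lambda+\mu+\gamma$. Hence $2r+s\le6(p-1)+2$, and we are in
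case (c).

The last statement follows from Theorems \ref{thm:main}(b) and
\ref{thm:criteria}(c).
\end{proof}

The proof also shows how to compute the $3\times3$ matrices
$A(\lambda,\mu;I)$. If $\lambda$ or $\mu$ is in $C_2$, one uses Lemma
\ref{lem:translate} and the algorithm of \cite{BDM2}. Otherwise the
triple product is tilting and can be decomposed by characters. The
characters required are known; see \cite[Theorem B]{BDM2},
\cite{Parker} and \eqref{eq:donkin}. Together with \cite{BDM1}, this
gives the decomposition of $L\ot L'$ for $\SL_3$ in every characteristic.

Some of the modules in (c) do not have simple socle \cite[\S3]{BDM2}, so
that feature of the $\SL_2$ case does not persist. For these members of
$\FF$ the socle criterion of \cite[Lemma 1.1]{BDM1} is not available, and
their indecomposability over $G_1$ comes from Theorem \ref{thm:factor}
and Lemma \ref{lem:cone}.

\section{Examples: $\SL_3$, $p=5$}\label{sec:examples}

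Here $\St=L(4,4)$, and we write $=$ for isomorphism. Let $o(\sigma)$ be
the sum of the $W$-orbit of $\sigma$ in the character ring. For
$\sigma\in X_1$, the known characters of the projective $G_1$-modules
give
\[
\ch T((p-1)\rho+\sigma)=\ch\St\cdot
\begin{cases}
o(\sigma)&\text{if }|\sigma|\le p,\\
o(\sigma)+o(\sigma-(|\sigma|-p)\rho)&\text{if }|\sigma|>p.
\end{cases}
\]
The module $L(4,2)$ is tilting, of dimension $60$, with character
\[
o(4,2)+o(2,3)+o(5,0)+o(0,4)+2o(3,1)+2o(1,2)+3o(2,0)+3o(0,1).
\]
It follows that
\[
L(4,4)\ot L(4,2)=Y\oplus(\St\ot E^F),
\]
where $Y$ is the following sum of twelve members of $\FF$:
\begin{align*}
Y={}&T(8,6)\oplus T(6,7)\oplus T(4,8)\oplus T(7,5)\\
&\oplus T(5,6)^{\oplus2}\oplus T(6,4)^{\oplus3}\oplus T(4,5)^{\oplus3}.
\end{align*}
So just one summand produces a carry, namely $E$. In the next three
products the lowest digits are $(4,4)$ and $(4,2)$, and this carry meets
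three different modules at the next digit.

\medskip
Since $(4,7)=(4,2)+5(0,1)$ and $E\ot E^*=k\oplus L(1,1)$, we have
\[
L(4,4)\ot L(4,7)=(Y\ot(E^*)^F)\oplus L(4,4)\oplus L(9,9).
\]
There are fourteen indecomposable summands.

\medskip
Since $(14,12)=(4,2)+5(2,2)$, and $L(2,2)\ot E=L(3,2)\oplus L(1,3)$ by
Lemma \ref{lem:translate}, we have
\[
L(4,4)\ot L(14,12)=(Y\ot L(2,2)^F)\oplus L(19,14)\oplus L(9,19).
\]
Again there are fourteen indecomposable summands. None of them is
tilting, by Theorem \ref{thm:criteria}(b).

\medskip
Since $(24,24)=(4,4)+5(4,4)$ and $\St\ot E=T(5,4)$, we have
\[
L(24,24)\ot L(4,2)=(Y\ot\St^F)\oplus(\St\ot T(5,4)^F).
\]
This time the carry is absorbed without splitting. There are thirteen
indecomposable summands, all of them tilting.

\begin{thebibliography}{99}\small

\bibitem{BNPS1} C.P. Bendel, D.K. Nakano, C. Pillen and P. Sobaje,
Counterexamples to the tilting and $(p,r)$-filtration conjectures,
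\emph{J. Reine Angew. Math.} 767 (2020), 193--202.

\bibitem{BNPS2} C.P. Bendel, D.K. Nakano, C. Pillen and P. Sobaje,
On Donkin's tilting module conjecture II: counterexamples,
arXiv:2107.11615.

\bibitem{BNPS3} C.P. Bendel, D.K. Nakano, C. Pillen and P. Sobaje,
On Donkin's tilting module conjecture III: new generic lower bounds,
arXiv:2209.04675.

\bibitem{BNPS4} C.P. Bendel, D.K. Nakano, C. Pillen and P. Sobaje,
On Donkin's tilting module conjecture IV: new frontiers,
arXiv:2609.13483.

\bibitem{BDM1} C. Bowman, S.R. Doty and S. Martin, Decomposition of
tensor products of modular irreducible representations for $\SL_3$ (with
an appendix by C.M. Ringel), \emph{Int. Electron. J. Algebra} 9 (2011);
arXiv:0901.0197.

\bibitem{BDM2} C. Bowman, S.R. Doty and S. Martin, Decomposition of
tensor products of modular irreducible representations for $\SL_3$: the
$p\ge5$ case, arXiv:1111.5811.

\bibitem{Craven} D.A. Craven, On tensor products of simple modules for
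simple groups, arXiv:1102.3447.

\bibitem{D1} S. Donkin, On a question of Verma, \emph{J. London Math.
Soc.} (2) 21 (1980), 445--455.

\bibitem{D2} S. Donkin, On tilting modules for algebraic groups,
\emph{Math. Z.} 212 (1993), 39--60.

\bibitem{DH} S. Doty and A. Henke, Decomposition of tensor products of
modular irreducibles for $\SL_2$, arXiv:math/0205186.

\bibitem{G1} J. Gruber, On complete reducibility of tensor products of
simple modules over simple algebraic groups, arXiv:2002.04848.

\bibitem{G2} J. Gruber, Generic direct summands of tensor products for
simple algebraic groups and quantum groups, arXiv:2309.14804.

\bibitem{Jantzen} J.C. Jantzen, \emph{Representations of Algebraic
Groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{Mostow} G.D. Mostow, Fully reducible subgroups of algebraic
groups, \emph{Amer. J. Math.} 78 (1956), 200--221.

\bibitem{Parker} A.E. Parker, Some remarks on a result of Jensen and
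tilting modules for $\SL_3(k)$ and $q$-$\GL_3(k)$, arXiv:0809.2249.

\bibitem{Pillen} C. Pillen, Tensor products of modules with restricted
highest weight, \emph{Comm. Algebra} 21 (1993), 3647--3661.

\bibitem{Sobaje} P. Sobaje, Varieties of $G_r$-summands in rational
$G$-modules, arXiv:1605.06330.

\bibitem{Taft} E.J. Taft, Invariant Wedderburn factors, \emph{Illinois J.
Math.} 1 (1957), 565--573.

\end{thebibliography}

\end{document}
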